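\documentclass[doublecol]{epl2}
\usepackage{amsmath}

\title{Microscopic solvability at arbitrary flow strength: Summation of
  convective effects by conformal mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Solvability at arbitrary flow strength}

\institute{}

\abstract{%
  Analytic theories of dendritic growth in a forced flow either
  linearize the solvability condition or truncate a decomposition of
  the bulk equations at first order. We dispense with both
  approximations. For potential as well as no-slip Oseen flow, and at
  arbitrary growth P\'eclet number, the Kruskal-Segur problem reduces
  to one nonlinear Volterra equation, which contains the flow to all
  orders through a single multiplier. We prove that this equation
  admits no needle crystal at isotropic surface tension, whatever the
  flow. For a small anisotropy $\beta$, a strong flow replaces the law
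  $\sigma\propto\beta^{7/4}$ with
  $\sigma\propto\beta^{3/2}P_f^{-1/2}$ (potential flow) or
  $\sigma\propto\beta^{17/12}S^{-1/3}$ (wall shear $S$), and the tip
  radius saturates. In the limit of fast growth, the selected velocity
  is obtained in closed form.
}

\begin{document}

\maketitle

The shape of a crystal growing into its undercooled melt results from
a competition between heat transport, which favors fine structures,
and surface tension, which suppresses them. If the capillary length
$d_0$ is neglected, the steady-state problem has Ivantsov's parabolic
solutions \cite{ivantsov}, and these survive the addition of a
potential or an Oseen flow directed against the tip \cite{BBP}.
Undercooling and flow then determine the P\'eclet number $P_c=V\rho/D$
($D$ being the thermal diffusivity), but they leave open how it is
shared between the velocity $V$ and the tip radius $\rho$. For a melt
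at rest, {\em microscopic solvability} answers this question. Matched
asymptotics in the complex plane, due to Kruskal and Segur \cite{KS},
shows that a small anisotropy $\beta$ of the capillary length selects
the stability parameter $\sigma=2d_0D/(V\rho^2)$ according to
$\sigma\propto\beta^{7/4}$ \cite{BAP,BM}. The dependence on $P_c$ is
known as well \cite{BM,tanveer,benamar}.

For a flowing melt, the theory is less complete. Bouissou and Pelc\'e
(BP) \cite{BP} used a linearized solvability condition, which was
later extended to arbitrary $P_c$ \cite{AG}. Fischaleck and Kassner
(FK) \cite{FK} made a nonlinear analysis possible by combining the
Kruskal-Segur method with Zauderer decomposition. Their calculation
for potential flow at $P_c\to0$ has since been freed from its
auxiliary linearizations \cite{KGK} and carried over to Oseen flow
\cite{KK}, the resulting eigenvalue problems being solved numerically.
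In all three papers, the decomposition stops at first order. Its
expansion parameter, however, is the flow strength measured on the
scale of the inner region, and the flow changes $\sigma$ appreciably
only if this parameter is {\em not} small. The regime in which
convection governs selection has therefore remained out of reach. This
letter treats that regime, together with the entire crossover leading
to it.

The reduction to an inner equation and the calculation of its spectrum
will be done by matched asymptotic expansions, as is customary in this
field. They are not claimed as theorems on the free-boundary problem.
Two nonexistence statements will be proved rigorously for the reduced
equation.

We consider the two-dimensional symmetric model with equal densities,
in the frame of the tip. The units of length, velocity and temperature
are $\rho$, $D/\rho$ and $P_cL/c_p$, with $L$ the latent and $c_p$ the
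specific heat. Far from the crystal, $T\to-\Delta/P_c$, and the melt
approaches the tip at speed $U+V$. We set $P_f=U\rho/D$. At the
interface,
\begin{equation}
T=-\frac{\sigma}{2}R\kappa\>,\qquad R=1-\beta\cos4\theta\>,
\label{GT}
\end{equation}
where $\kappa$ is the curvature and $\theta$ the angle between the
normal and the growth direction $y$.

Instead of fixed parabolic coordinates, we use the conformal map
$z=x+iy=z(\zeta)$ from the upper half plane of $\zeta=\xi+i\eta$ onto
the actual melt. Such maps have been employed for needle crystals
without flow \cite{tanveer}, and the conformal invariance of advection
and diffusion in a potential flow is well known \cite{conformal}. The
interface is $\eta=0$ for every shape, and $z'=1-i\zeta$ for the
parabola. The heat equation in the liquid and the Stefan condition
read
\begin{align}
T_{\xi\xi}+T_{\eta\eta}&=\psi_\eta T_\xi-\psi_\xi T_\eta\>,\qquad
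\psi=P_cx+\psi_f\>,\label{heat}\\
T_\eta|_s-T_\eta|_l&=x_\xi\>,\label{stefan}
\end{align}
where $\psi_f$ is the stream function in the rest frame of the solid.
At $d_0=0$, we have $x=\xi(1+\eta)$, $\psi_f=\xi f(\eta)$, $T=0$ in
the solid, and $T=T_0(\eta)$ in the liquid, with
\begin{equation}
T_0'=-\exp\Bigl\{-\int_0^\eta\bigl[P_c(1+\eta')+f(\eta')\bigr]
\mathrm{d}\eta'\Bigr\}\>.
\label{T0}
\end{equation}
For potential flow, $f=P_f\eta$. For Oseen flow at Reynolds number
${\cal R}=(U+V)\rho/\nu$, one has $f(0)=f'(0)=0$ and
$f''=S\,e^{-{\cal R}\eta(1+\eta/2)}$ \cite{BBP,BP}. The wall shear $S$
is fixed by $f'(\infty)=P_f$, which gives
$S\simeq P_f(2{\cal R}/\pi)^{1/2}$ for ${\cal R}\ll1$.

It is instructive to begin with the known case $P_c=P_f=0$. We
continue $\xi$ to the vicinity of $-i$, where $z'$ vanishes for the
parabola, and set
\begin{align}
\xi&=-i+i\delta t\>,\qquad \eta=\delta\lambda\>,\qquad
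\delta=(2\beta)^{1/2}\>,\nonumber\\
z'&=\delta\,u(t+\lambda)\>,\qquad u(t)=t-w(t)\>.
\label{inner}
\end{align}
The deviation $w$ from the parabola is {\em not} assumed small. The
conjugate $\bar z$ is a function of $\xi-i\eta$. Its continuation
probes the map near $\zeta=+i$, deep in the melt, where capillary
corrections are regular and much smaller than $\delta$. Hence
$\bar z'=2-\delta(t-\lambda)$. Across the inner region, then, $z$
varies by $O(\delta^2)$, whereas $\bar z$ varies by $O(\delta)$ and is
independent of the shape. It follows that
\begin{equation}
x_\xi=1+\delta\lambda-\tfrac12\delta\,w(t+\lambda)\>.
\label{xxi}
\end{equation}
At the interface, $e^{2i\theta}=z'/\bar z'\simeq\delta u/2$, so that
$R\simeq1-u^{-2}$ and
$\kappa=-\theta_\xi/(z'\bar z')^{1/2}\simeq(2\delta)^{-3/2}u^{-3/2}u_t$.
Equation (\ref{GT}) becomes
\begin{equation}
T=\sigma(2\delta)^{-3/2}\partial_tG(u)\>,\quad
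G(u)=u^{-1/2}-\tfrac15u^{-5/2}.
\label{Tint}
\end{equation}
For $\beta=0$, we drop the last term of $G$ and take
$\delta=\sigma^{2/7}$. As observed by FK, the singular part of the
harmonic field $T-T_0$ depends only on $t+\lambda$ in the liquid, and
that of $T$ only on $t-\lambda$ in the solid. Equation (\ref{stefan})
therefore yields
\begin{equation}
w=2\epsilon\,\partial_t^2G(u)\>,\qquad
\epsilon=2^{-1/2}\sigma\delta^{-7/2}\>,
\label{noflow}
\end{equation}
which is the familiar inner equation \cite{BAP,BM}, written in
conformal variables.

A needle with a smooth tip must be free of the transcendental modes
that grow towards either flank. Thus $w$ has to match the algebraic
outer expansion, and tend to zero, in a whole half plane
$\mathrm{Re}\,t>t_0$. This is the usual condition of vanishing
mismatch. Following the idea behind the Borel summation of inner
equations \cite{borel}, we express it by writing
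\begin{equation}
w(t)=\int_0^\infty e^{-kt}\,W(k)\,\mathrm{d}k\>.
\label{laplace}
\end{equation}
Expanding $u^{-\alpha}$ in powers of $w$, we see that it is the
Laplace transform of
\begin{equation}
Q_\alpha=\frac{1}{\Gamma(\alpha)}\sum_{n=0}^\infty\frac{1}{n!}\,
k^{n+\alpha-1}*W^{*n}\>,
\label{Q}
\end{equation}
where the asterisk denotes convolution on $(0,k)$. Equation
(\ref{noflow}) turns into the Volterra equation
\begin{equation}
W=m(k)\,F\>,\qquad F=Q_{1/2}-\tfrac15Q_{5/2}\>,
\label{volterra}
\end{equation}
with $m=2\epsilon k^2$. For any continuous $m$, it has exactly one
solution \cite{note}. {\em A value of $\epsilon$ is selected if the
integral (\ref{laplace}) over this solution converges for some $t$},
that is, if $W$ grows at most exponentially.

We now show that flow and finite $P_c$ do nothing but change $m$. The
distinguished limit is $\delta\to0$ at fixed ${\cal R}$ and fixed
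\begin{equation}
p_c=\delta P_c\>,\qquad v(\lambda)=\delta f'=p+s\lambda\>.
\end{equation}
Here $p=\delta P_f$, $s=0$ for potential flow, and $p=0$,
$s=\delta^2S$ for Oseen flow. None of $p_c$, $p$, $s$ needs to be
small.

The first step is to determine the flow past the unknown interface.
For potential flow, $\psi_f=P_f\xi\eta$ holds {\em exactly for every
shape}, since this function is harmonic, vanishes on $\eta=0$ and has
the right far field. For Oseen flow,
\begin{equation}
\bigl[4\partial_z\partial_{\bar z}
+i{\cal R}(\partial_z-\partial_{\bar z})\bigr]
\partial_z\partial_{\bar z}\psi_f=0\>.
\end{equation}
In the inner region, $\partial_z\sim\delta^{-2}$ and
$\partial_{\bar z}\sim\delta^{-1}$, so the last term in the bracket is
of relative order $\delta^2$. Dropping it and integrating twice, we
find that $(4\partial_{\bar z}+i{\cal R})\partial_{\bar z}\psi_f$ is
linear in $z$, with coefficients that are regular in $\bar z$ and
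fixed by the outer flow. The variation of $z$ is again an
$O(\delta^2)$ effect. What remains is an ordinary differential
equation in $\bar z$, with the no-slip conditions
$\psi_f=\partial_{\bar z}\psi_f=0$ as initial data at $\eta=0$. When
it is written in terms of $\xi$ and $\eta$, the shape appears in
neither the equation nor the data. Therefore, the shape-dependent part
of $\psi_f$ is smaller than $\xi f(\eta)=O(1)$ by a factor $\delta^2$.
It contributes $O(\delta)$ to $\psi_\xi$.

The only shape dependence of order one in $\psi_\xi$ thus comes from
$P_cx_\xi$, and by (\ref{xxi}) it equals $-p_cw/2$. The deviation
$T_1=T-T_0$ is $O(\delta^2)$. To leading order, its coefficients in
(\ref{heat}) are $\delta\psi_\xi=p_c$ and $\delta\psi_\eta=-i(p_c+v)$,
while $T_0'=-e^{-p_c\lambda}$. We obtain
\begin{align}
\bigl[\partial_\lambda^2-\partial_t^2+(p_c+v)\partial_t
&+p_c\partial_\lambda\bigr]T_1\nonumber\\
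&=-\tfrac12\delta^2p_c\,w(t+\lambda)\,e^{-p_c\lambda}\>.
\label{T1}
\end{align}
This equation is {\em linear}, and its coefficients do not depend on
$t$. All the nonlinearity has been absorbed into the map. We can
therefore solve it without any decomposition.

Represent $T_1$ as in (\ref{laplace}), with density
$\hat T(k,\lambda)$, so that $\partial_t\to-k$. The homogeneous
solution decaying into the melt is $e^{k\lambda}Z(\lambda)$, where
\begin{equation}
Z''+(2k+p_c)Z'=k\,v\,Z\>,\quad Z(0)=1\>,\quad Z(\infty)=0\>.
\label{Z}
\end{equation}
Let $Y=-Z'(0)$. Multiplying the transformed Eq.~(\ref{T1}) by
$e^{(k+p_c)\lambda}Z$ and integrating over $\lambda>0$, we get
\begin{equation}
-\hat T_\lambda(k,0)=(Y-k)\hat T(k,0)
-\tfrac12\delta^2p_cW\!\int_0^\infty\! Z\,\mathrm{d}\lambda\>.
\end{equation}
In the solid, the heat equation is
$4T_{z\bar z}+iP_c(T_z-T_{\bar z})=0$, and its last term is negligible
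in the inner region. Hence the singular part of $T$ is still a
function of $\bar z$ alone, and $\hat T_\lambda=k\hat T$. The Stefan
condition now reads
\begin{equation}
Y\,\hat T(k,0)=-\tfrac12\delta^2
\Bigl(1-p_c\int_0^\infty Z\,\mathrm{d}\lambda\Bigr)W\>,
\label{stefan2}
\end{equation}
and (\ref{Tint}) gives $\hat T(k,0)=-\sigma(2\delta)^{-3/2}kF$.
Finally, multiplying (\ref{Z}) by $\lambda$ and integrating shows that
the bracket in (\ref{stefan2}) equals
$k\int_0^\infty(2+\lambda v)Z\,\mathrm{d}\lambda$. We recover
Eq.~(\ref{volterra}), with
\begin{equation}
m(k)=\frac{\epsilon\,Y}
{\int_0^\infty(2+\lambda v)\,Z\,\mathrm{d}\lambda}\>.
\label{m}
\end{equation}
Equations (\ref{volterra}), (\ref{Z}) and (\ref{m}) are our central
result.

By the maximum principle, $Z>0$ and $Z'<0$. The solution of (\ref{Z})
for one value of $k$ is then a supersolution for any larger value. So
$Z$ decreases with $k$, while $Y$ and $m$ increase. Comparison with
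the case $v=0$ gives $Y\ge2k+p_c$, and the bracket in (\ref{stefan2})
is at most one. Thus
\begin{equation}
m\ge\epsilon kY\ge2\epsilon k^2\>.
\label{mlower}
\end{equation}
For potential flow, $Z=e^{-Y\lambda}$ and
\begin{equation}
m=\frac{\epsilon Y^3}{2Y+p}\>,\qquad Y^2-(2k+p_c)Y=kp\>.
\label{mpot}
\end{equation}
At $p=0$, this is $2\epsilon(k+p_c/2)^2$, and the inner equation is a
second-order differential equation, as in the flowless theory at
finite P\'eclet number \cite{BM,benamar}. For $p_c=0$, the two flows
give
\begin{align}
m&=\epsilon k\Bigl[k+\sqrt{k^2+pk}\,\Bigr]\>,\label{mpot0}\\
m&=\epsilon k\Bigl[k-(ks)^{1/3}\,\frac{\mathrm{Ai}'}{\mathrm{Ai}}
\bigl(k^{4/3}s^{-2/3}\bigr)\Bigr]\>,\label{mvis0}
\end{align}
respectively.

We can now see what is lost by truncation. In the inner equation of
FK, the flow enters through the operator $1+P_1\int^t\mathrm{d}t'$,
with $P_1=p/4$ for $\delta=\sigma^{2/7}$. Its symbol is $1-p/4k$.
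According to (\ref{mpot0}), the complete symbol is
\begin{equation}
\frac{2\epsilon k^2}{m}=\frac{2k}{k+\sqrt{k^2+pk}}
=1-\frac{p}{4k}+\frac{p^2}{8k^2}-\dots
\end{equation}
The two agree to first order, which provides a check on both
calculations. But the series diverges for $k<p$, and the truncated
symbol changes sign at $k=p/4$. The complete one stays positive and
behaves as $2(k/p)^{1/2}$ in a strong flow. It then represents a
derivative of order one half, which no finite number of terms can
reproduce.

Consider isotropic surface tension first. FK rely on numerical
evaluation to rule out solutions at isolated flow strengths. Here, a
short proof covers all cases. Since $F=Q_{1/2}$, iteration of
(\ref{volterra}) produces only positive terms, so $W>0$. The term
$n=1$ of (\ref{Q}) gives $F\ge(k/\pi)^{1/2}*W$. Suppose that
(\ref{laplace}) converges at some $t>0$, and let $w_\ell$ be the
contribution of $k>\ell$, so that $0<w_\ell<\infty$. Because $m$
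increases, the convolution theorem yields
\begin{equation}
w_\ell\ge\tfrac12\,m(\ell)\,t^{-3/2}\,w_\ell\>.
\label{nogo}
\end{equation}
Hence $m(\ell)\le2t^{3/2}$ for all $\ell$, contradicting
(\ref{mlower}). {\em Without anisotropy, the inner problem has no
admissible solution for any $\epsilon>0$, $p_c$, $p$ or $s$.}

With anisotropy, a refinement of this argument proves that {\em every
selected value of $\epsilon$ satisfies}
\begin{equation}
m(1/8)<10\>.
\label{bound}
\end{equation}
Assume the contrary. We show that $F>Q_{1/2}/2$ for all $k$. This is
true near $k=0$; let it hold on $(0,k_0)$. There $W\ge0$, the
$Q_\alpha$ are positive and $Q_{3/2}$ is increasing. Let $k_1\le1/8$
be the first point with $m\ge10$, and $k_2=\min(k_0,k_1)$. For
$k<k_2$, we have $W\le10\,Q_{1/2}$, so
$I(k)=\int_0^ke^{-9k'}W\,\mathrm{d}k'$ obeys $I\le10(9-I)^{-1/2}$ as
long as $I<9$. This inequality fails just above $I=5$. By continuity,
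$I\le5$, whence $\int_0^{k_2}e^{-9k}Q_{1/2}\,\mathrm{d}k\le1/2$ and
\begin{equation}
5\int_0^{k_2}k\,Q_{1/2}\,\mathrm{d}k\le\tfrac{5}{16}e^{9/8}<1\>.
\label{early}
\end{equation}
Next, differentiation of $u^{-1/2}$ and $u^{-2}$ with respect to $t$
gives the two equalities in
\begin{align}
2kQ_{1/2}&=Q_{3/2}+Q_{3/2}*(kW)\nonumber\\
&\ge5\,Q_{3/2}*(kQ_{1/2})=\tfrac54kQ_2\qquad(k\le k_0)\>.
\end{align}
To obtain the inequality, split the second convolution at $k_2$. The
early part is at most $Q_{3/2}(k)$, by (\ref{early}) and monotonicity.
In the late part, $W\ge5Q_{1/2}$. So $Q_2\le\frac85Q_{1/2}$, and
convolution with $Q_{3/2}$ yields $Q_{7/2}\le\frac85Q_2$. By
(\ref{Q}), $\Gamma(\alpha)Q_\alpha(k)$ is the moment of order
$\alpha-1$ of a positive measure that does not depend on $\alpha$.
H\"older's inequality then gives
\begin{equation}
Q_{5/2}\le\frac{\Gamma(7/2)^{1/3}}{\Gamma(5/2)}\,
Q_2^{2/3}Q_{7/2}^{1/3}<2.2\,Q_{1/2}\>.
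\end{equation}
Therefore $F>0.56\,Q_{1/2}$ at $k_0$, and the assumed inequality can
never cease to hold. Now (\ref{nogo}) applies with $\frac14$ in place
of $\frac12$, so $\epsilon$ is not selected. This proves
(\ref{bound}).

The constants are crude, but they suffice to restrict the scaling.
From (\ref{Z}) we have $Z''\ge kvZ$, so that $Y\ge(kp)^{1/2}$ or
$Y\ge c\,(ks)^{1/3}$, where
$c=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)\approx0.729$. Together with
(\ref{mlower}), Eq.~(\ref{bound}) bounds $\sigma$ by a constant times
$\beta^{3/2}P_f^{-1/2}$ or $\beta^{17/12}S^{-1/3}$, at all flow
strengths and all $p_c$.

That selected values exist, and attain these scalings, follows from a
WKB analysis in $k$. Let $p_c=0$ and take $\epsilon$ small. The part
of $F$ linear in $W$ is a convolution whose kernel has the transform
$K(t)=-G'(t)=\frac12(t^{-3/2}-t^{-7/2})$. Inserting
$W=A(k)\exp\int t(k)\,\mathrm{d}k$, we find $mK(t)=1$ and
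$2K'A_k+K''t_kA=0$, hence
\begin{equation}
A\propto K'(t)^{-1/2}\>,\qquad
K'=\tfrac34t^{-9/2}\bigl(\tfrac73-t^2\bigr)\>.
\label{wkb}
\end{equation}
For small $m$, the dominant roots are a complex pair
$|t|e^{\pm i\varphi}$, with $|t|^2=\sin(7\varphi/2)/\sin(3\varphi/2)$.
As $m$ grows, $\varphi$ falls from $2\pi/7$ to zero and
$\mathrm{Re}\,t$ increases. Owing to this increase, the nonlinear
convolutions are dominated by products of one late with several early
values of $W$. They merely replace $t$ with $t-w(t)$ in $K$, a shift
of order $\epsilon$. The roots meet at $t_c=(7/3)^{1/2}$ when
$k=k_c$, where
\begin{equation}
m(k_c)=m_c=\tfrac72\bigl(\tfrac73\bigr)^{3/4}\>.
\end{equation}
Beyond $k_c$, one root tends to 1 and the other to infinity. Selection
requires the second to be absent. By the Airy connection formula, the
oscillating factor of $W$ just below $k_c$ must then be
$\cos\bigl(\int_k^{k_c}\mathrm{Im}\,t\,\mathrm{d}k'-\pi/4\bigr)$.

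The initial phase is set in the layer $mk^{7/2}=O(1)$, where the
nonlinearity must be kept. In this layer, $k\gg1$ and
$G\simeq-u^{-5/2}/5$. Let $m\simeq Ek^\mu$ there, with $\mu=2$ if the
flow is weak on this scale, and $\mu=3/2$ or $4/3$ if it is strong.
Iteration of (\ref{volterra}) gives
\begin{equation}
k^2W=\sum_{n\ge1}c_n\Omega^n\>,\qquad\Omega=-Ek^{\mu+7/2}\>,
\end{equation}
with all $c_n>0$. For $\Omega>0$, the sum is positive, and the
argument leading to (\ref{nogo}) shows that it grows faster than
exponentially in $k$. It must therefore contain the growing WKB mode,
with a {\em positive} coefficient. By (\ref{wkb}), $A\propto m^{9/14}$,
so this mode is $\Omega^\chi\exp(\mathrm{const}\,\Omega^{2/7})$ with
$\chi=(2+9\mu/14)/(\mu+7/2)$. Continuing it to $\arg\Omega=\pm\pi$ and
adding the two contributions, we obtain the oscillating factor
$\cos\bigl(\int_0^k\mathrm{Im}\,t\,\mathrm{d}k'+\pi\chi\bigr)$. On the
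way to $k_c$, the phase of $K'^{-1/2}$ changes from $9\pi/14$ to
$\pi/4$. Since $9/14-\chi=1/(4\mu+14)$, comparison with the Airy form
yields
\begin{equation}
\int_0^{k_c}\mathrm{Im}\,t(k)\,\mathrm{d}k
=\pi\Bigl(n+\frac{1}{4\mu+14}\Bigr)\>,\qquad n\gg1\>.
\label{quant}
\end{equation}
With (\ref{mpot0}) or (\ref{mvis0}), this gives the high branches
throughout the crossover from weak to strong flow. The spectrum is
thus infinite, and by (\ref{bound}) it is bounded from above.

If $m=Ek^\mu$ for all $k$, the integral can be done. We write it as
$-\mathrm{Im}\int_0^{t_c}k\,\mathrm{d}t$ and deform the path onto the
real axis, passing above $t=1$. Only $0<t<1$ contributes, giving
$\sin(\pi/\mu)\int_0^1|EK|^{-1/\mu}\mathrm{d}t$. Hence
\begin{equation}
E_n\simeq2\left[
\frac{\Gamma\bigl(\frac12+\frac{7}{4\mu}\bigr)}
{2\,\Gamma\bigl(\frac1\mu\bigr)\Gamma\bigl(\frac32+\frac{3}{4\mu}\bigr)
\bigl(n+\frac{1}{4\mu+14}\bigr)}\right]^{\mu}.
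\label{En}
\end{equation}

Let us turn to the physical consequences. For $p\gg1$ or $s\gg1$,
Eqs.~(\ref{mpot0}) and (\ref{mvis0}) become the pure powers
$\epsilon p^{1/2}k^{3/2}$ and $\epsilon c\,s^{1/3}k^{4/3}$. Their
coefficient $E$ is then the only parameter left in (\ref{volterra}).
On {\em every} branch, the selection criterion reads
\begin{align}
\sigma&=4E\,\beta^{3/2}P_f^{-1/2}
&&(P_f\gg\beta^{-1/2})\>,\label{lawpot}\\
\sigma&=2^{23/12}c^{-1}E\,\beta^{17/12}S^{-1/3}
&&(S\gg\beta^{-1})\>,\label{lawvis}
\end{align}
for potential and Oseen flow, respectively. In each case, $E$ is a
pure number labeling the branch. For potential flow, (\ref{En})
simplifies to $E_n\simeq2\,(3n+3/20)^{-3/2}$. This formula is
asymptotic in $n$ and should not be used for the largest eigenvalue,
which we have not evaluated. For comparison, the BP criterion has the
form $\sigma\propto\beta^{7/4}/[1+\mathrm{const}\,
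(\beta^{-3/4}\sigma S)^{11/14}]$. It places the crossover correctly at
$\beta S\sim1$, but beyond it would give $\sigma\propto S^{-11/25}$
instead of (\ref{lawvis}).

These laws hold at any fixed undercooling $\Delta<1$. Indeed, in a
strong flow Eq.~(\ref{T0}) gives $P_c=XP_f^{1/2}$ or $P_c=XS^{1/3}$,
where $X$ is determined by
\begin{equation}
\Delta=X\int_0^\infty e^{-X\eta-\eta^j/j!}\,\mathrm{d}\eta\>,
\end{equation}
with $j=2$ or $3$. Thus $p_c\to0$ as $\delta\to0$ at fixed $p$ or $s$,
as we assumed. Moreover, the flow drops out of $\rho=2d_0/(\sigma P_c)$
in both cases: {\em the tip radius saturates}. For potential flow,
\begin{equation}
\rho=\frac{d_0}{2EX\beta^{3/2}}\>,\qquad
V=X\Bigl(\frac{UD}{\rho}\Bigr)^{1/2}.
\end{equation}
For Oseen flow, $\rho\propto d_0/(X\beta^{17/12})$ and
$V=XS^{1/3}D/\rho$. If ${\cal R}\ll1$ and $V\ll U$, then
$S\propto U^{3/2}$, and we again find $V\propto U^{1/2}$.

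In the opposite case of fast growth, even the largest eigenvalue can
be given explicitly. Having taken $\delta\to0$, let $p_c\to\infty$ at
fixed $p/p_c$ and $s/p_c^2$. By (\ref{Z}), $m$ then varies on the long
scale $k\sim p_c$. Since $Z=e^{-p_c\lambda}$ at $k=0$, it starts from
\begin{equation}
m_0=\frac{\epsilon p_c^2}{2+p/p_c+2s/p_c^2}\>.
\end{equation}
For $k\ll p_c$, the inner equation is algebraic, $t=u+m_0G(u)$. The
growth of $W$ is governed by its branch points, $m_0K(u)=1$. At larger
$k$, the WKB growth rate is $t=u+m_0G(u)$ with $m(k)K(u)=1$, so that
$\mathrm{d}t=(1-m_0/m)\,\mathrm{d}u$. If $m_0>m_c$, the solution starts
on the larger real root, which runs off to infinity, and nothing is
selected. If $m_0<m_c$, it starts on the complex pair and acquires a
phase proportional to $p_c$ before reaching $k_c$. The selected values
of $m_0$ therefore become dense below $m_c$, and the largest one tends
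to $m_c$. This gives
\begin{equation}
\sigma=\frac72\Bigl(\frac{56\beta}{3}\Bigr)^{3/4}\frac{1}{P_c^2}
\times\begin{cases}1+P_f/(2P_c)&\text{(potential)},\\
1+S/P_c^2&\text{(Oseen)}.\end{cases}
\label{fast}
\end{equation}
Without flow, (\ref{fast}) reproduces the known limit of large
P\'eclet number \cite{BM,AG}, including its prefactor. In contrast
with (\ref{lawpot}) and (\ref{lawvis}), the flow now {\em increases}
$\sigma$. For potential flow, $\rho$ cancels from (\ref{fast}),
leaving $V^2=V_0(V+U/2)$, or
\begin{equation}
V=\frac{V_0}{2}\Biggl(1+\sqrt{1+\frac{2U}{V_0}}\,\Biggr),\quad
V_0=\frac{7D}{4d_0}\Bigl(\frac{56\beta}{3}\Bigr)^{3/4}.
\end{equation}

In conclusion, conformal coordinates make the convective heat equation
linear in the Kruskal-Segur region while leaving the interface fully
nonlinear. The flow can then be summed to all orders, and it enters
selection through the single function (\ref{m}). The equation of FK
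and the flowless theory at finite P\'eclet number emerge as limiting
cases. Going beyond them, we have excluded isotropic solutions of the
inner problem at all flow strengths, derived the strong-flow laws
(\ref{lawpot}) and (\ref{lawvis}), and obtained the fast-growth law
(\ref{fast}) with no undetermined constant. The prefactor of the
fastest branch in a strong flow still requires a numerical integration
of the initial-value problem (\ref{volterra}). We have not addressed
the stability of the branches, three-dimensional growth, or inertia
beyond the Oseen approximation. The analysis of (\ref{volterra}) used
little more than the monotonicity and growth of $m$, so we expect it
to carry over to other transport mechanisms that can be described by
such a multiplier.

\begin{thebibliography}{99}
\bibitem{ivantsov} G. P. Ivantsov, Dokl. Akad. Nauk SSSR {\bf 58}
  (1947) 567.
\bibitem{BBP} M. Ben Amar, Ph. Bouissou and P. Pelc\'e, J. Cryst.
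  Growth {\bf 92} (1988) 97.
\bibitem{KS} M. D. Kruskal and H. Segur, Stud. Appl. Math. {\bf 85}
  (1991) 129.
\bibitem{BAP} M. Ben Amar and Y. Pomeau, Europhys. Lett. {\bf 2}
  (1986) 307.
\bibitem{BM} E. A. Brener and V. I. Mel'nikov, Adv. Phys. {\bf 40}
  (1991) 53.
\bibitem{tanveer} S. Tanveer, Phys. Rev. A {\bf 40} (1989) 4756.
\bibitem{benamar} M. Ben Amar, Phys. Rev. A {\bf 41} (1990) 2080.
\bibitem{BP} Ph. Bouissou and P. Pelc\'e, Phys. Rev. A {\bf 40} (1989)
  6673.
\bibitem{AG} D. V. Alexandrov and P. K. Galenko, Phys. Rev. E {\bf 87}
  (2013) 062403; Phys. Usp. {\bf 57} (2014) 771.
\bibitem{FK} T. Fischaleck and K. Kassner, EPL {\bf 81} (2008) 54004;
  arXiv:0710.4856.
\bibitem{KGK} M. von Kurnatowski, T. Grillenbeck and K. Kassner, Phys.
  Rev. E {\bf 87} (2013) 042405; arXiv:1302.6892.
\bibitem{KK} M. von Kurnatowski and K. Kassner, J. Phys. A {\bf 47}
  (2014) 325202.
\bibitem{conformal} The observation goes back to Boussinesq. See L. J.
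  Cummings, Yu. E. Hohlov, S. D. Howison and K. Kornev, J. Fluid Mech.
  {\bf 378} (1999) 1; M. Z. Bazant, Proc. R. Soc. A {\bf 460} (2004)
  1433.
\bibitem{borel} R. Combescot, V. Hakim, T. Dombre, Y. Pomeau and A.
  Pumir, Phys. Rev. A {\bf 37} (1988) 1270; Y. Pomeau, A. Ramani and
  B. Grammaticos, Physica D {\bf 31} (1988) 127. Deducing a nonzero
  mismatch from coefficients of one sign is also a standard device in
  this approach.
\bibitem{note} On a finite interval $(0,\ell)$, use the norm
  $\|W\|=\int_0^\ell e^{-ak}|W|\,\mathrm{d}k$. On the unit ball,
  (\ref{Q}) gives $\|Q_\alpha\|\le(a-1)^{-\alpha}$, with Lipschitz
  constant $\alpha(a-1)^{-\alpha-1}$. So $W\mapsto mF$ is a
  contraction for large $a$. Because $Q_\alpha(k)$ depends only on the
  values of $W$ on $(0,k)$, identities between Laplace transforms may
  be applied after cutting $W$ off, whether or not (\ref{laplace})
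  converges.
\end{thebibliography}
\end{document}
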